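\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Tr}{\operatorname{Tr}}

\title[A genus gap for superspecial curves]{A genus gap for superspecial
curves: hyperelliptic curves and other cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A curve in characteristic $p$ is \emph{superspecial} if its Jacobian is a
product of supersingular elliptic curves. Ekedahl proved in 1987 that a
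superspecial hyperelliptic curve has genus at most $(p-1)/2$, and the curve
$y^2=x^p-x$ attains this bound. Which smaller genera occur is an open problem.
Nonexistence results below Ekedahl's bound have come from computations with a
fixed genus and a fixed prime.

We prove that every other superspecial hyperelliptic curve has genus at most
$(p+1)/4$. The value $\lfloor (p+1)/4\rfloor$ occurs for every $p\ge7$. This
determines the second largest genus, and it settles the existence and counting
problems in genus $g$ for all $p<4g-1$. We also prove a gap theorem for the
curves $y^n=P(x)$. Both results follow from a rigidity property of covers of
the line: if a superspecial cover has enough totally ramified points, then
these points lie on a projective line over $\F_p$. The proof adapts the partial
affine rigidity method that Kiem and Wei used for the inducibility of Paley
graphs.
\end{abstract}

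\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deciding which abelian varieties are Jacobians is a classical problem in
algebraic geometry. In positive characteristic, one of its most concrete cases
concerns products of supersingular elliptic curves. Such products exist in
every dimension, but Ekedahl~\cite{Ek} discovered that in a fixed
characteristic they are Jacobians in only finitely many dimensions. This leads
to an existence problem: given a genus $g$ and a prime $p$, is there a curve of
genus $g$ in characteristic $p$ whose Jacobian is such a product?

We study this problem for hyperelliptic curves. Our main result shows that the
upper half of the range allowed by Ekedahl's theorem contains a single curve.
The reason is a rigidity property of the branch points. Once there are slightly
more than $p/2$ of them, the Frobenius map must act on them as an affine map.

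Throughout, $K$ is an algebraically closed field of odd characteristic $p$, and
curves are smooth, projective and connected. A curve $X$ over $K$ is
\emph{superspecial} if its Jacobian is isomorphic to a product of supersingular
elliptic curves. By results of Oort~\cite{Oort} and Nygaard~\cite{Ny}, this
holds if and only if the Frobenius operator on $H^1(X,\OO_X)$ is zero. We use
only this second description. For $g\ge2$, let $N(g,p)$ be the number of
isomorphism classes of superspecial hyperelliptic curves of genus $g$ over $K$.
Ekedahl~\cite[Theorem~1.1]{Ek} proved that
\begin{equation}\label{eq:ekedahl}
 N(g,p)=0\qquad\text{whenever } g>\frac{p-1}{2}.
\end{equation}
The curve $y^2=x^p-x$ is superspecial of genus $(p-1)/2$, so
\eqref{eq:ekedahl} is sharp. The determination of $N(g,p)$, and in particular
the question of when it is nonzero, is open; see \cite[Problem~1.2]{Oh26} and
the survey~\cite{Kudo}.

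\subsection{The known exact results}

Most exact information concerns small genus. Ibukiyama, Katsura and
Oort~\cite{IKO} expressed $N(2,p)$ through class numbers. That approach uses the
fact that every indecomposable principally polarized abelian surface is a
Jacobian, which has no analogue in large genus. Kudo and Harashita~\cite{KH}
studied genus four by computer and found that $N(4,11)=N(4,13)=0$, although
\eqref{eq:ekedahl} excludes neither pair. Ohashi~\cite{Oh26} recently gave a new
enumeration algorithm and computed further values in small genus and small
characteristic.

Less is known uniformly in $g$. The curve $y^2=x^p-x$ is the only one attaining
Ekedahl's bound; see Valentini~\cite{Val} and Garcia and Tafazolian~\cite{GT}.
Re~\cite{Re}, Elkin~\cite{Elkin} and Frei~\cite{Frei} bounded the genus when the
Frobenius operator has small rank, but their bounds do not improve
\eqref{eq:ekedahl} in rank zero. To our knowledge, \eqref{eq:ekedahl} has
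remained the best general nonexistence result, and it is the one recorded
in~\cite{Oh26}.

\subsection{Genus gaps: from maximal curves to branch points}

Two lines of earlier work suggest that more should be true. The first concerns
curves over $\F_{p^2}$ that attain the Hasse--Weil upper or lower bound. These
\emph{maximal} and \emph{minimal} curves are superspecial; see~\cite{Kudo}.
Fuhrmann and Torres~\cite{FT} proved that the genus of a maximal curve either
equals $p(p-1)/2$ or is at most $(p-1)^2/4$. Hyperelliptic curves lie far below
this gap, so their theorem does not restrict them.

The second concerns the arithmetic of the branch points. Auer and Top~\cite{AT}
showed that supersingular Legendre parameters satisfy power-residue conditions
in $\F_{p^2}$. Ohashi proved that certain differences of branch points of a
superspecial curve of genus two are squares in $\F_{p^2}$~\cite{Oh23}, and his
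algorithm in~\cite{Oh26} rests on a necessary condition on the branch points in
every genus. These results show that the branch locus is highly constrained. We
turn constraints on the branch locus into a bound on its size.

\subsection{Main results}

Our first theorem determines the second largest genus of a superspecial
hyperelliptic curve.

\begin{theorem}\label{thm:main}
Let $X$ be a superspecial hyperelliptic curve of genus $g\ge2$ in odd
characteristic~$p$. Then either $X$ is isomorphic to $y^2=x^p-x$, or
\[
 g\le\frac{p+1}{4}.
\]
Moreover, for every $p\ge7$ the curve $y^2=x^{(p+3)/2}-x$ is superspecial of
genus $\lfloor(p+1)/4\rfloor$.
\end{theorem}

The extremal examples are well-known quotients of the Hermitian curve. The new
content is the upper bound. It applies in particular to all maximal and minimal
hyperelliptic curves over $\F_{p^2}$. Fixing the genus instead of the prime
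gives the following form.

\begin{corollary}\label{cor:count}
Let $g\ge2$, and let $p<4g-1$ be an odd prime. Then $N(g,p)=1$ if $p=2g+1$, and
$N(g,p)=0$ otherwise. In contrast, $N(g,p)\ge1$ whenever $p=4g-1$ or $p=4g+1$.
\end{corollary}

The computed values $N(4,11)=N(4,13)=0$ are the first two cases not covered by
\eqref{eq:ekedahl}. We do not determine $N(g,p)$ for $p\ge4g-1$, and we do not
classify the curves of genus $\lfloor(p+1)/4\rfloor$.

Our second theorem treats cyclic covers of higher degree.

\begin{theorem}\label{thm:cyclic}
Let $p\ge11$ and $3\le n<p$. Let $P\in K[x]$ be squarefree of degree $d$ coprime
to $n$, and suppose that the curve $y^n=P(x)$ is superspecial. Then either it is
isomorphic to $y^n=x^p-x$, or
\[
 d\le\frac{p-1}{2}.
\]
If $n$ divides $(p+1)/2$, then both $d=p$ and $d=(p-1)/2$ occur.
\end{theorem}

Both theorems come from a statement about arbitrary covers, which need not be
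Galois. Call a point of $\PP^1$ \emph{totally ramified} for a cover $X\to\PP^1$
if it has exactly one preimage.

\begin{theorem}\label{thm:covers}
Let $X$ be a superspecial curve, and let $X\to\PP^1$ have degree $n$, where
$2\le n<p$. If there are at least $\lfloor(p-1)/n\rfloor+4$ totally ramified
points, then some automorphism of $\PP^1$ maps all of them into $\PP^1(\F_p)$.
\end{theorem}

The number $4$ cannot be replaced by $3$; see Appendix~\ref{app:examples}.

\subsection{Proof ideas and main ingredients}

The strategy comes from the work of Kiem and Wei~\cite{KW} on inducibility. They
need to know that an induced embedding of a large part of the Paley graph into
the whole graph is the restriction of an automorphism. They record the partial
map $h$ as the point set $\{(a,h(a))\}$, observe that the hypothesis restricts
its secant slopes, and use finite geometry to place the set on a line
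\cite[Lemma~6.3]{KW}. This \emph{partial affine rigidity} then determines the
global structure.

We apply the same scheme to the Frobenius map, restricted to the set $S$ of
finite branch points. The relevant point set is
\[
 U=\{(a,a^p):a\in S\}.
\]
If $a-b$ is a nonzero square in $\F_{p^2}$, then the corresponding secant of $U$
has slope $(a-b)^{p-1}$, a root of unity of order dividing $(p+1)/2$. Thus
square conditions like those of~\cite{Oh23} restrict the directions of $U$ just
as Paley adjacency does in~\cite{KW}. If $U$ lies on a line, then every branch
point is a root of a single polynomial $x^p-\alpha x-\beta$.

There are two difficulties. First, the completion theorem used in~\cite{KW}
requires $p-O(\sqrt p)$ points, whereas we have only about $p/2$. We therefore
replace the condition on slopes by a condition on powers: the functions
$1,h,\dots,h^M$ should all be polynomials of degree at most $M$ on $S$. The link
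between directions and degrees of powers goes back to Lov\'asz and
Schrijver~\cite{LS}; see also Ball and G\'acs~\cite{BG}. With this hypothesis,
$M+3$ points suffice for rigidity (Lemma~\ref{lem:rigidity}). That lemma is a
form of the classical fact that $M+3$ points in general position in $\PP^M$
determine a rational normal curve \cite[Theorem~1.18]{Harris}.

Second, we must obtain this condition on powers from the curve. This is the main
new ingredient. Superspeciality provides functions $\varphi_j$ with a single
pole, of order $jp$, and a prescribed polar part. Their pole orders are much too
large for interpolation. However, in the truncated exponential
\[
 \exp\Bigl(-\sum_{j<p}\varphi_jw^j/j\Bigr)
\]
almost all of the poles cancel, and every coefficient has pole order at most
$p$. At a branch point $a$, the same series collapses to $(1-a^pw^n)^{1/n}$. Its
coefficients therefore interpolate the powers of $a^p$ by polynomials of degree
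less than $p/n$. The construction is modeled on the Baker--Akhiezer
function~\cite{Kr}. It may also be viewed as an infinitesimal version of the
fundamental linear equivalence on a maximal curve~\cite{FGT}. The proof depends
on neither theory, and it does not use the square conditions.

\subsection{Organization}

Part~I states the rigidity criterion and deduces the three theorems from it.
Part~II proves the partial affine rigidity lemma and then the criterion. The
appendix verifies the extremal examples.

\part{The genus gaps: proofs of the main theorems}

\section{A rigidity criterion for covers of the line}\label{sec:criterion}

\subsection{Local coordinates and traces}

Throughout this section, $X$ is a superspecial curve and $x:X\to\PP^1$ has
degree $n$, where $2\le n<p$. We assume that $x$ has a single pole, denoted by
$\infty$. Let $A$ be the ring of functions on $X$ that are regular away from
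$\infty$. It is the integral closure of $K[x]$ in $K(X)$. Let $S\subset K$ be
the set of finite totally ramified points, and let $Q_a$ be the point of $X$
above $a\in S$. Put
\[
 M:=\left\lfloor\frac{p-1}{n}\right\rfloor\ge1.
\]

Since $p\nmid n$, the completion of $K(X)$ at $\infty$ can be written as
$K((z))$ with $x=z^{-n}$. We identify functions with their expansions in $z$. A
function in $A\cap K[[z]]$ has no poles and is therefore constant.

Let $\Pi:=\frac1n\Tr_{K(X)/K(x)}$, so that $\Pi(A)\subseteq K[x]$. Because
$\infty$ is the only pole of $x$, the trace may be computed in the cyclic
extension $K((z))/K((z^n))$. Hence $\Pi$ keeps the terms $z^i$ with $n\mid i$
and deletes all others. In particular, it does not increase pole orders at
$\infty$.

For $a\in S$, the algebra $A/(x-a)A$ is local of dimension $n$ over $K$.
Multiplication by $\varphi\in A$ on this algebra has the single eigenvalue
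$\varphi(Q_a)$. Therefore
\begin{equation}\label{eq:trace-value}
 \Pi(\varphi)(a)=\varphi(Q_a)\qquad\text{for all }\varphi\in A,\ a\in S.
\end{equation}

\subsection{Functions with prescribed polar parts}

We use the standard description
\begin{equation}\label{eq:H1}
 H^1(X,\OO_X)\cong K((z))\big/\bigl(A+K[[z]]\bigr),
\end{equation}
in which the Frobenius operator is induced by $u\mapsto u^p$; see~\cite{Serre}.
The next lemma is the only place where superspeciality enters.

\begin{lemma}[Polar parts]\label{lem:polar}
For every $j\ge1$ there is a unique $\varphi_j\in A$ such that
\[
 \psi_j:=\varphi_j-z^{-jp}\in zK[[z]].
\]
If $n\mid j$, then $\varphi_j=x^{jp/n}$. If $n\nmid j$, then $\varphi_j(Q_a)=0$
for every $a\in S$.
\end{lemma}

\begin{proof}
Frobenius annihilates the class of $z^{-j}$ in \eqref{eq:H1}, so
$z^{-jp}\in A+K[[z]]$. Adjusting by a constant gives $\varphi_j$. Two choices
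differ by an element of $A\cap zK[[z]]=\{0\}$, which proves uniqueness. If
$n\mid j$, then $x^{jp/n}=z^{-jp}$ has the required property.

If $n\nmid j$, then $n\nmid jp$. Thus $\Pi$ deletes the term $z^{-jp}$, and
$\Pi(\varphi_j)\in A\cap zK[[z]]=\{0\}$. Now \eqref{eq:trace-value} gives
$\varphi_j(Q_a)=0$.
\end{proof}

\subsection{The criterion}

Let $R$ be a commutative $K$-algebra, and let $I$ be the ideal generated by $w$
in $R[w]/(w^p)$. For $u\in I$, define
\[
 \exp(u):=\sum_{i=0}^{p-1}\frac{u^i}{i!},
 \qquad
 \log(1-u):=-\sum_{i=1}^{p-1}\frac{u^i}{i}.
\]
We have $I^p=0$, and the usual power series identities have denominators prime
to $p$ in total degree less than $p$. It follows that $\exp$ and $\log$ are
inverse isomorphisms between the groups $(I,+)$ and $(1+I,\cdot)$, and that
\begin{equation}\label{eq:binomial}
 \exp\Bigl(\frac1n\log(1-u)\Bigr)=\sum_{i=0}^{p-1}(-1)^i\binom{1/n}{i}u^i.
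\end{equation}

\begin{definition}[The exponential series]\label{def:f}
Define $f_0=1$ and $f_1,\dots,f_{p-1}\in A$ by
\[
 f=\sum_{j=0}^{p-1}f_jw^j
 :=\exp\Bigl(-\sum_{j=1}^{p-1}\frac{\varphi_jw^j}{j}\Bigr)
 \qquad\text{in }A[w]/(w^p).
\]
\end{definition}

In particular, $f_1=-\varphi_1$. The following proposition contains everything
else that we need to know about $f$.

\begin{proposition}[Rigidity criterion]\label{prop:criterion}
In the setting of this section, the following statements hold.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.5em]
\item For $2\le j\le p-1$, the function $f_j$ has pole order at most $p-1$ at
$\infty$.
\item If $|S|\ge M+3$, then there are $\alpha,\beta\in K$ with $\alpha\ne0$ such
that $a^p=\alpha a+\beta$ for every $a\in S$, and
\[
 \Pi(f_n)=-\frac{\alpha x+\beta}{n}.
\]
\end{enumerate}
\end{proposition}

We will also use an elementary normalization. If $\alpha\ne0$, choose a root $e$
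of $x^p-\alpha x-\beta$ and an element $\gamma$ with $\gamma^{p-1}=\alpha$. Then
\begin{equation}\label{eq:normalize}
 x^p-\alpha x-\beta=\gamma^p(t^p-t),\qquad\text{where }x=\gamma t+e.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:covers}, assuming
Proposition~\ref{prop:criterion}]
Move one totally ramified point to infinity. Then $|S|\ge M+3$, so every point
of $S$ is a root of $x^p-\alpha x-\beta$. In the coordinate $t$ of
\eqref{eq:normalize}, all totally ramified points lie in $\F_p\cup\{\infty\}$.
\end{proof}

\section{Reconstruction of cyclic covers}

Theorem~\ref{thm:covers} places the branch points inside $\PP^1(\F_p)$. To
identify the curve, we must also show that no point of $\PP^1(\F_p)$ is missing.
This follows from the formula for $\Pi(f_n)$.

\begin{lemma}[Reconstruction]\label{lem:reconstruction}
Let $2\le n<p$, and let $P\in K[x]$ be squarefree of degree $d$ coprime to $n$.
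Suppose that the curve $X:y^n=P(x)$ is superspecial and that
\[
 d\ge\max\left\{\left\lfloor\frac{p-1}{n}\right\rfloor+3,\ \frac{p+1}{2}\right\}.
\]
Then $d=p$, and $X$ is isomorphic to $y^n=x^p-x$.
\end{lemma}

\begin{proof}
Since $\gcd(n,d)=1$, the function $x$ has a single pole, and
Section~\ref{sec:criterion} applies. The set $S$ consists of the $d$ roots of
$P$. The affine curve $y^n=P(x)$ is smooth, so
\[
 A=\bigoplus_{c=0}^{n-1}y^cK[x].
\]

We first locate the functions $f_j$ in this decomposition. Say that a series in
$K((z))$ has \emph{class} $r\in\mathbb Z/n\mathbb Z$ if all its exponents are
congruent to $-r$ modulo $n$. From $y^n=P(z^{-n})$ we see that $y$ is $z^{-d}$
times a unit of $K[[z^n]]$. Thus $y$ has pole order $d$ and class $d$, while $x$
has class $0$. As $d$ is invertible modulo $n$, the decomposition above is the
decomposition of $A$ by class, with $y^cK[x]$ having class $cd$.

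The component of $\varphi_j$ of class $jp$ belongs to $A$ and has the defining
property in Lemma~\ref{lem:polar}. By uniqueness, $\varphi_j$ has class $jp$.
Each $f_j$ is a linear combination of products
$\varphi_{j_1}\cdots\varphi_{j_s}$ with $j_1+\dots+j_s=j$, so $f_j$ has class
$jp$ as well.

Since $n\nmid p$, we have $\varphi_1=y^cB(x)$ for some $1\le c\le n-1$ and some
nonzero polynomial $B$. Its pole order is $p$, so $cd\le p<2d$. Hence $c=1$ and
$p\equiv d\pmod n$. It follows that $f_n\in K[x]$ and that $f_j\in y^jK[x]$ for
$j<n$. If $2\le j<n$, then a nonzero element of $y^jK[x]$ has pole order at
least $2d>p-1$. Proposition~\ref{prop:criterion}(a) therefore gives $f_j=0$ for
these $j$. Consequently,
\[
 f\equiv1-\varphi_1w+f_nw^n\equiv(1-\varphi_1w)(1+f_nw^n)\pmod{w^{n+1}}.
\]
Taking logarithms and comparing the coefficients of $w^n$, we obtain
\[
 -\frac{\varphi_n}{n}=-\frac{\varphi_1^n}{n}+f_n.
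\]

Here $\varphi_n=x^p$ and $\varphi_1^n=PB^n$. Since $|S|=d\ge M+3$ and
$f_n=\Pi(f_n)$, Proposition~\ref{prop:criterion}(b) turns this identity into
\begin{equation}\label{eq:key}
 P(x)B(x)^n=x^p-\alpha x-\beta,\qquad\alpha\ne0.
\end{equation}
The right-hand side has derivative $-\alpha$, so it is squarefree. Thus $B$ is
constant, and $P$ is a constant multiple of $x^p-\alpha x-\beta$. Applying
\eqref{eq:normalize} and rescaling $y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Proposition~\ref{prop:criterion}]
Write $X$ as $y^2=P(x)$, with $P$ squarefree of degree $d=2g+1$. Suppose that
$4g>p+1$. Both sides are even, so $4g\ge p+3$. Hence
\[
 d\ge\frac{p+5}{2}=\frac{p-1}{2}+3,
\]
and Lemma~\ref{lem:reconstruction} with $n=2$ shows that $X$ is isomorphic to
$y^2=x^p-x$. The last assertion of the theorem is checked in
Appendix~\ref{app:examples}.
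\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The inequality $p<4g-1$ is equivalent to $g>(p+1)/4$. In this range the only
possible curve is $y^2=x^p-x$, which is superspecial of genus $(p-1)/2$. If
$p=4g\pm1$, then $p\ge7$ and $g=\lfloor(p+1)/4\rfloor$, so the example in
Theorem~\ref{thm:main} has genus $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}, assuming
Proposition~\ref{prop:criterion}]
For $n\ge3$ and $p\ge11$ we have
\[
 \left\lfloor\frac{p-1}{n}\right\rfloor+3
 \le\left\lfloor\frac{p-1}{3}\right\rfloor+3\le\frac{p+1}{2}.
\]
Indeed, the second inequality is an equality for $p=11$, and it holds even
without the floor for $p\ge13$. Thus Lemma~\ref{lem:reconstruction} applies
whenever $d>(p-1)/2$. The examples are given in Appendix~\ref{app:examples}.
\end{proof}

\part{Rigidity: proof of Proposition~\ref{prop:criterion}}

\section{Partial affine rigidity}

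This section is independent of curves. In it, $S$ is an arbitrary finite subset
of $K$ and $M$ is an arbitrary positive integer.

\begin{definition}\label{def:bounded}
A function $h:S\to K$ is \emph{$M$-bounded} if, for every $0\le i\le M$, there
is a polynomial $G_i\in K[T]$ of degree at most $M$ such that $h(a)^i=G_i(a)$
for all $a\in S$.
\end{definition}

Affine functions are $M$-bounded. The next lemma gives a converse. Its proof is
the standard duality computation for Reed--Solomon codes, which we include in
full.

\begin{lemma}[Partial affine rigidity]\label{lem:rigidity}
If $|S|\ge M+3$ and $h:S\to K$ is injective and $M$-bounded, then there are
$\alpha,\beta\in K$ with $\alpha\ne0$ such that $h(a)=\alpha a+\beta$ for every
$a\in S$.
\end{lemma}

\begin{proof}
The hypotheses pass to subsets of size $M+3$, and an affine function is
determined by two values. We may therefore assume that $|S|=M+3$.

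For an injective function $u:S\to K$, let $V_u\subset K^S$ be the span of
$1,u,\dots,u^M$. It has dimension $M+1$. Put
\[
 \lambda_u(a):=\prod_{b\in S\setminus\{a\}}\frac{1}{u(a)-u(b)}.
\]
Apply Lagrange interpolation to $T^j$ at the $M+3$ nodes $u(a)$, and compare the
coefficients of $T^{M+2}$. This gives
\[
 \sum_{a\in S}\lambda_u(a)u(a)^j=0\qquad(0\le j\le M+1).
\]
Hence $\lambda_u$ and $u\lambda_u$ are orthogonal to $V_u$ for the standard
bilinear form on $K^S$. They are linearly independent, so they form a basis of
the two-dimensional space $V_u^\perp$.

Let $\iota:S\to K$ be the inclusion. Since $h$ is $M$-bounded, we have
$V_h\subseteq V_\iota$. The dimensions agree, so $V_h^\perp=V_\iota^\perp$. Thus
there are $c_0,c_1,c_2,c_3\in K$ such that, for all $a\in S$,
\[
 \lambda_h(a)=(c_1a+c_0)\lambda_\iota(a),
 \qquad
 h(a)\lambda_h(a)=(c_3a+c_2)\lambda_\iota(a).
\]
As $\lambda_h$ is nowhere zero, it follows that $h(a)=(c_3a+c_2)/(c_1a+c_0)$ on
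$S$.

Suppose that $c_1\ne0$. Then $h(a)=\mu+\nu/(a-e)$ for some $\mu,\nu\in K$ and
$e\notin S$, and $\nu\ne0$ by injectivity. The polynomial
\[
 (T-e)\bigl(G_1(T)-\mu\bigr)-\nu
\]
has degree at most $M+1$ and vanishes at the $M+3$ points of $S$. It is
therefore zero. But its value at $T=e$ is $-\nu$, a contradiction. Hence $c_1=0$
and $h$ is affine. Its slope is nonzero by injectivity.
\end{proof}

\begin{remark}[Comparison with the rigidity lemma of \cite{KW}]
Let $p\equiv1\pmod4$ and $S\subseteq\F_p$, and let $h:S\to\F_p$ be an induced
embedding of the Paley graph on $S$ into the whole Paley graph. Kiem and Wei
\cite[Lemma~6.3]{KW} prove that $h$ is affine when $|S|\ge p-\sqrt p/3$. Their
condition on slopes is a special case of Definition~\ref{def:bounded}. Indeed,
with $M=(p-1)/2$, it says that
\[
 \bigl(h(a)-h(b)\bigr)^M=(a-b)^M\qquad\text{for all }a,b\in S.
\]
If $|S|>M$, then the polynomials $(T-h(b))^M$ span all polynomials of degree at
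most $M$, so $h$ is $M$-bounded. Bruen and Levinger~\cite{BL} used the span of
these powers in the case $S=\F_p$. Lemma~\ref{lem:rigidity} now shows that $h$
is affine as soon as $|S|\ge(p+5)/2$. This tolerance of almost $p/2$ missing
points is what Theorem~\ref{thm:main} requires.
\end{remark}

\section{From the exponential series to bounded powers}

We return to the setting of Section~\ref{sec:criterion}. We evaluate the series
$f$ in two ways. Its expansion at $\infty$ bounds the degrees of certain
polynomials, and its values at the points $Q_a$ show that these polynomials
interpolate the powers of Frobenius.

\begin{lemma}[Cancellation of poles]\label{lem:poles}
For $2\le j\le p-1$, we have $f_j\in z^{1-p}K[[z]]$.
\end{lemma}

\begin{proof}
Substitute $\varphi_j=z^{-jp}+\psi_j$ into Definition~\ref{def:f}. In
$K((z))[w]/(w^p)$ we obtain
\[
 f=\exp\bigl(\log(1-z^{-p}w)\bigr)
   \exp\Bigl(-\sum_{j=1}^{p-1}\frac{\psi_jw^j}{j}\Bigr)
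  =(1-z^{-p}w)\Bigl(1+\sum_{j=1}^{p-1}e_jw^j\Bigr).
\]
Each $e_j$ is a polynomial without constant term in $\psi_1,\dots,\psi_j$, so
$e_j\in zK[[z]]$. For $j\ge2$, it follows that
$f_j=e_j-z^{-p}e_{j-1}\in z^{1-p}K[[z]]$.
\end{proof}

\begin{lemma}[Values at totally ramified points]\label{lem:values}
For $1\le i\le M$, the element $b_i:=(-1)^i\binom{1/n}{i}$ of $\F_p$ is nonzero,
and
\[
 f_{ni}(Q_a)=b_i\,a^{pi}\qquad\text{for every }a\in S.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:polar}, only the indices divisible by $n$ contribute at $Q_a$.
Thus, in $K[w]/(w^p)$,
\[
 -\sum_{j=1}^{p-1}\frac{\varphi_j(Q_a)w^j}{j}
 =-\sum_{i=1}^{M}\frac{(a^pw^n)^i}{ni}
 =\frac1n\log(1-a^pw^n).
\]
The formula for $f_{ni}(Q_a)$ follows from \eqref{eq:binomial}. Moreover,
\[
 b_i=\frac{1}{n^i\,i!}\prod_{\ell=0}^{i-1}(\ell n-1).
\]
The factor with $\ell=0$ is $-1$. For $1\le\ell<M$ we have $0<\ell n-1<p$. Hence
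no factor is divisible by $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Part~(a) is Lemma~\ref{lem:poles}. For part~(b), put $G_0:=1$ and
\[
 G_i:=b_i^{-1}\,\Pi(f_{ni})\in K[x]\qquad(1\le i\le M).
\]
Since $2\le ni\le p-1$, part~(a) shows that $G_i$ has pole order at most $p-1$
at $\infty$. The function $x$ has pole order $n$, so $\deg G_i\le M$. By
\eqref{eq:trace-value} and Lemma~\ref{lem:values},
\[
 G_i(a)=(a^p)^i\qquad\text{for every }a\in S.
\]
Thus the injective function $a\mapsto a^p$ is $M$-bounded on $S$.

If $|S|\ge M+3$, then Lemma~\ref{lem:rigidity} gives $a^p=\alpha a+\beta$ on
$S$, with $\alpha\ne0$. The polynomials $G_1$ and $\alpha x+\beta$ have degree
at most $M$ and agree on $S$, so they are equal. Finally, $b_1=-1/n$, and
therefore $\Pi(f_n)=-(\alpha x+\beta)/n$.
\end{proof}

\addtocontents{toc}{\protect\addvspace{0.5em}}
\appendix

\section{Verification of the extremal examples}\label{app:examples}

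The Hermitian curve is superspecial~\cite{Ek}. Over $K$ it has the two models
\[
 v^{p+1}=u^p-u\qquad\text{and}\qquad v^{p+1}=u^{p+1}-1.
\]
Superspeciality descends along a cover $Y\to X$ of degree prime to $p$. Indeed,
the trace shows that the pullback $H^1(X,\OO_X)\to H^1(Y,\OO_Y)$ is injective,
and this map commutes with Frobenius. All the covers below have degree dividing
$(p+1)^2$.

\subsection*{The largest degree}
If $n\mid p+1$, then the first model covers $y^n=x^p-x$ through $x=u$ and
$y=v^{(p+1)/n}$. This curve is therefore superspecial.

\subsection*{Sharpness in Theorems~\ref{thm:main} and~\ref{thm:covers}}
Let $nr=p+1$ with $2\le n<p$. The second model covers
\begin{equation}\label{eq:example}
 y^n=x^{r+1}-x
\end{equation}
through $x=u^n$ and $y=uv^r$. The right-hand side of \eqref{eq:example} is
squarefree because $p\nmid r$. For $n=2$, we obtain the superspecial curve
$y^2=x^{(p+3)/2}-x$, of genus $\lfloor r/2\rfloor=\lfloor(p+1)/4\rfloor$.

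Now suppose that $r\ge3$ and $\gcd(r+1,n)=1$. For example, this holds when
$n=2$, $p\ge7$ and $p\equiv3\pmod4$. The totally ramified points of
\eqref{eq:example} are $0$, $\infty$ and the $r$-th roots of unity. Their number
is $r+2=\lfloor(p-1)/n\rfloor+3$. An automorphism of $\PP^1$ that sends
$0,1,\infty$ into $\PP^1(\F_p)$ is defined over $\F_p$. Since $r$ divides $p+1$
and $r\ge3$, a primitive $r$-th root of unity does not lie in $\F_p$. Hence the
conclusion of Theorem~\ref{thm:covers} fails for this cover.

\subsection*{Sharpness in Theorem~\ref{thm:cyclic}}
Let $r=(p+1)/2$, and suppose that $n\mid r$. The second model covers
$y^n=x^r-1$ through $x=u^2$ and $y=v^{(p+1)/n}$. The substitution $x=1+1/s$,
$y=t/s^{r/n}$ transforms this curve into
\[
 t^n=(s+1)^r-s^r.
\]
The right-hand side has degree $r-1=(p-1)/2$, which is coprime to $n$. It is
squarefree, with roots $1/(\zeta-1)$ for the $r$-th roots of unity $\zeta\ne1$.

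\end{document}
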